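# Complex outliers of Hermitian random matrices at and near the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Wigner matrix plus a non-Hermitian matrix of bounded rank, with arbitrary Jordan form and arbitrary eigenvectors. Rochet's fluctuation theorem treats a fixed spike $|\theta|>1$. We extend it to $|\theta|-1\gg N^{-1/(2p+1)}$, where $p$ is the size of the largest Jordan block, and show that this range is sharp. In the critical window, the eigenvalues converge to the zeros of an explicit random analytic function. In rank one this proves the universality conjectured by Fyodorov, Khoruzhenko and Poplavskyi, in the sense of convergence in law. We also answer a question of Dubach and Erdős: the outlier of $H+itvv^*$ originates within $N^{-1/3+\varepsilon}$ of the centre of the spectrum.

## 1. Known and new results

Let $H$ be a Wigner matrix with limiting spectrum $[-2,2]$, and let $A$ have bounded rank. A fixed eigenvalue $\theta$ of $A$ with $|\theta|>1$ creates outliers of $H+A$ near $\theta+1/\theta$ [OR, OW, R]. To my knowledge, the best finer results are the following.

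* Rochet [R] showed that a Jordan block of size $p$ produces a regular $p$-gon of outliers at scale $N^{-1/(2p)}$. The spike is fixed, and the eigenvectors of $A$ are localized or Haar distributed. See [BR, Ra, BCR] for non-Hermitian $H$.
* Knowles and Yin [KY] allow arbitrary eigenvectors and spikes near the threshold, but only Hermitian $A$.
* For $A=itvv^*$, Dubach and Erdős [DE] proved that the outlier is separated when $t>1+N^{-1/3+\varepsilon}$. They asked from which eigenvalue of $H$ it originates. The survey [DR] lists as open even the statement that it comes from a small neighbourhood of $0$.
* For the GUE and $t=1+\tau N^{-1/3}$, Fyodorov, Khoruzhenko and Poplavskyi [FKP] computed the mean density of the extreme eigenvalues. They left their distribution open and conjectured universality.

This paper proves four results.

1. Theorem 1 extends Rochet's theorem to arbitrary eigenvectors and to spikes approaching the unit circle.
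2. Theorem 2 identifies the critical point process and the law of the extremes for every Jordan form, in both symmetry classes.
3. Theorem 3 gives the critical process for Rochet's second model, the invariant ensembles.
4. Theorem 4 locates the origin of the outlier.

We assume that the entries of $H$ have all moments, whereas [R] needs five. We do not treat a spike without nontrivial Jordan blocks within $N^{-1/3+o(1)}$ of $\pm1$, which is the classical BBP window.

## 2. Statements

### The model

Let $H=N^{-1/2}(x_{ij})$ be Hermitian, with independent centred entries for $i\le j$ and uniformly bounded moments of every order. Assume $\mathbb E|x_{ij}|^2=1$ for $i<j$ and $\mathbb Ex_{ii}^2=\sigma^2$, a positive constant. Either $H$ is real ($\beta=1$), or $\mathbb Ex_{ij}^2=0$ for $i<j$ ($\beta=2$).

Write $A=UBU^*$, where $U$ is any deterministic $N\times r$ isometry and $r$ is fixed. If $\beta=1$ we take $U$ real, as we may by enlarging $r$. With $S_p$ the $p\times p$ upper shift, assume
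$$B=Q_N\Big(\bigoplus_{a=1}^k\theta_N(I+S_{p_a})\oplus B_N'\Big)Q_N^{-1}.\tag{1}$$
Here $p_1\ge\dots\ge p_k$ are fixed, $\theta_N\to\theta\neq0$, $Q_N\to Q$ with $Q$ invertible, and $B'_N\to B'$ with $\theta\notin\operatorname{Spec}B'$. For example, $B$ may be $t_NB_0$, with $t_N\to1$ and $B_0$ any fixed matrix having the eigenvalue $\theta$.

Let $R$ ($r\times k$) consist of the columns of $Q$ at the first index of each of the $k$ blocks. Let $L$ ($k\times r$) consist of the rows of $Q^{-1}$ at the last index of each block. For a $k\times k$ matrix $M$ and a real $p>0$, define the polynomial
$$P_p(\xi;M)=\xi^{\sum_{p_a<p}p_a}\,\det\big[\mathbf 1_{\{a=b,\ p_a=p\}}\,\xi^{p_a}-M_{ab}\big]_{p_a,p_b\ge p}.$$

We parametrize $z\notin[-2,2]$ by
$$z=w+1/w,\qquad |w|>1,$$
and call $w$ an *eigenvalue* if $z$ is an eigenvalue of $H+A$. Eigenvalues and zeros are counted with multiplicity. Point processes converge in law for the vague topology.

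Put $G=G(w)=(z-H)^{-1}$, $m=1/w$, and
$$X(w)=\sqrt N\,(wU^*GU-I)=\sum_{n\ge1}w^{-n}X_n,$$
the series being the expansion at infinity. Each $X_n$ is a polynomial in the entries of $H$. In particular,
$$X_1=\sqrt N\,U^*HU,\quad X_2=\sqrt N\,U^*(H^2-1)U,\quad X_3=\sqrt N\,U^*(H^3-2H)U.$$

### The limit fields

Let $\Gamma$ be an $r\times r$ GOE ($\beta=1$) or GUE ($\beta=2$) matrix, with
$$\mathbb E\,\Gamma_{ab}\Gamma_{cd}=K_{ab,cd}:=\mathbf 1_{\{a=d,\,b=c\}}+\mathbf 1_{\{\beta=1,\,a=c,\,b=d\}}.$$
Let $\Gamma_t,\Gamma'_t$ be independent matrix Brownian motions distributed as $\Gamma$ at time $1$. For $\operatorname{Re}\zeta>0$ define
$$\Xi_\kappa(\zeta)=\int_0^\infty e^{-(\zeta+i\kappa)t}d\Gamma_t\quad(\kappa\in\mathbb R),\qquad \Xi_\infty(\zeta)=\int_0^\infty e^{-\zeta t}\,\frac{d\Gamma_t+i\,d\Gamma'_t}{\sqrt2}.$$

Let $\omega=\theta_N/|\theta_N|$. A scale $\delta=\delta_N\to0$ is *admissible* if, for some $\gamma>0$,
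$$\frac{\omega^2-1}{2i\delta}\to\kappa\in\mathbb R\cup\{\infty\},\qquad N\delta(\delta+|\operatorname{Im}\omega|)^2\ge N^\gamma.\tag{2}$$
The first condition always holds along subsequences, and $\kappa=\infty$ if $\theta\notin\mathbb R$. For $\delta\ge N^{-1/(2p_1+1)}$, the second is automatic if $\theta\notin\mathbb R$ or $p_1\ge2$.

### Results

**Theorem 1 (outliers).** Let $\delta=|\theta_N|-1>0$. Assume one of the following.

(a) $|\theta|>1$, and $(X_1,X_2,\mathbb EX_3)$ converges in law to some $(\mathcal X_1,\mathcal X_2,\mu)$. This always holds along subsequences. Put $Z=\sqrt{|\theta|-1}\,\mathcal X(\theta)$, where
$$\mathcal X(w)=w^{-1}\mathcal X_1+w^{-2}\mathcal X_2+w^{-3}\mu+\sum_{n\ge3}w^{-n}\Gamma^{(n)}$$
and the $\Gamma^{(n)}$ are i.i.d. copies of $\Gamma$, independent of $(\mathcal X_1,\mathcal X_2)$.

(b) $|\theta|=1$, $\delta$ is admissible, and $\delta N^{1/(2p_1+1)}\to\infty$. Put $Z=\Xi_\kappa(1)$.

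Then for small fixed $c>0$, with probability tending to one, the disc $|w-\theta_N|\le c\delta$ contains exactly $\sum_ap_a$ eigenvalues. Jointly over the block sizes $p$, the points
$$(N\delta)^{1/(2p)}(w/\theta_N-1)$$
converge to the zeros of $P_p(\,\cdot\,;LZR)$. Almost surely, the nonzero zeros form one regular $p$-gon for each block of size $p$.

**Theorem 2 (critical window).** Let $p>0$ be real, let $\delta=N^{-1/(2p+1)}$ be admissible, and suppose $(|\theta_N|-1)/\delta\to\tau\in\mathbb R$. Write the eigenvalues as $w=\omega(1+\delta\zeta)$.

(i) On $\{\operatorname{Re}\zeta>0\}$, the points $\zeta$ converge to the zeros of
$$\Phi(\zeta)=P_p\big(\zeta-\tau;\,L\,\Xi_\kappa(\zeta)R\big).$$

(ii) Let $p=p_1$, and assume $\theta\notin\mathbb R$ or $p_1\ge2$. Almost surely $\Phi$ has infinitely many zeros, and finitely many in each half-plane $\operatorname{Re}\zeta\ge h>0$. For every $n$, the $n$ largest values of $(|w|-1)/\delta$ among the eigenvalues in a small fixed disc around $\theta$ converge jointly to the $n$ largest real parts of these zeros. If $\tau>0$, the eigenvalue count of Theorem 1 fails with probability bounded away from zero.

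(iii) Let $\beta=2$, $\kappa=\infty$ and $\tau\le0$, and suppose $p<p_1$ is not a block size. Put $n=\#\{a:p_a>p\}$. In the coordinate $u=(\zeta-1)/(\zeta+1)$, the limit is determinantal on the unit disc, with kernel $(1-u\bar u')^{-n-1}$ relative to $\frac n\pi(1-|u|^2)^{n-1}d^2u$.

For non-real $\theta$, the critical scale in $z$ is thus $N^{-1/(2p_1+1)}$. For $\omega=1$ we have $z-2\sim\delta^2\zeta^2$, so a Jordan block replaces the edge scale $N^{-2/3}$ by $N^{-2/(2p_1+1)}$.

**Corollary (rank one).** Let $A=i(1+\tau N^{-1/3})vv^*$, where $v$ is a unit vector, real if $\beta=1$. Let $f$ be the circularly symmetric Gaussian analytic function with $\mathbb Ef(\zeta)\overline{f(\zeta')}=1/(\zeta+\bar\zeta')$. In the upper half-plane, $N^{1/3}\operatorname{Spec}(H+A)$ converges to
$$\{2i\zeta:\ \zeta-\tau=\sqrt{2/\beta}\,f(\zeta)\}.$$
The largest imaginary parts converge as well.

As a check, for $\beta=2$ the Kac–Rice formula gives the intensity
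$$\frac1{4\pi y}\Big[\frac1y+\frac{x^2}4+\Big(\frac{3y}2-\tau\Big)^2\Big]e^{-y[x^2/4+(\tau-y/2)^2]}$$
at $x+iy$. This is the GUE density found in [FKP].

**Theorem 3 (invariant ensembles).** Let instead $H=VDV^*$, with $V$ Haar orthogonal ($\beta=1$) or unitary ($\beta=2$), independent of the real diagonal matrix $D$. Let $g$ be analytic near $E\in\mathbb R$, with $\rho=-\operatorname{Im}g(E)/\pi>0$ and
$$1/g(z)=\theta\big(1+a(z-E)^\nu+\cdots\big),\qquad a\ne0,\ \nu\ge1.$$
Let $p>0$ and $\delta=N^{-1/(2\nu p+1)}$. Assume (1), with $(\theta_N/\theta-1)/\delta^\nu\to\tau\in\mathbb C$. For $z=E+i\delta\zeta$, assume
$$\sqrt{N\delta}\,\big(N^{-1}\operatorname{Tr}(z-H)^{-1}-g(z)\big)\to0$$
in probability, locally uniformly on $\{\operatorname{Re}\zeta>0\}$. Then, in the coordinate $\zeta$ on this half-plane, the eigenvalues of $H+A$ converge to the zeros of
$$P_p\big(a(i\zeta)^\nu-\tau;\ \theta\sqrt{2\pi\rho}\,L\,\Xi_\infty(\zeta)R\big).$$

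An event has *high probability* if its complement has probability $O(N^{-C})$ for every $C$.

**Theorem 4 (origin of the outlier).** Let $H$ be a Wigner matrix as above, $v$ a deterministic unit vector, and $\varepsilon>0$. With high probability, every continuous path $\lambda(t)\in\operatorname{Spec}(H+itvv^*)$, $t\ge0$, with $|\lambda(t)|\to\infty$ satisfies $|\lambda(0)|\le N^{-1/3+\varepsilon}$.

No matching lower bound is claimed in Theorem 4.

### Methods

The main step is a limit theorem for $X(w)$ with moment bounds that lose no factor $N^\varepsilon$. It uses the cumulant method of [KKP], developed on mesoscopic scales in [HK]. The Jordan block reduction is that of Lidskii and Vishik–Lyusternik, as in [BR, Ra]. Gaussian analytic functions describe outliers of other models in [T, FI]. Theorem 4 uses the classical length–area principle of conformal mapping.

## 3. The local law in the coordinate $w$

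Write $\xi\prec\xi'$ if $|\xi|\le N^\varepsilon\xi'$ with high probability for every $\varepsilon>0$. Write $G_{xy}=x^*Gy$, where an index $j$ stands for the basis vector $e_j$, and $\langle G\rangle=N^{-1}\operatorname{Tr}G$. For small fixed $\gamma>0$ put
$$\delta_w=|w|-1,\qquad s_w=|w^2-1|,\qquad\Psi_w=(N\delta_w)^{-1/2},$$
$$\mathcal D=\{1<|w|\le1/\gamma:\ N\delta_ws_w^2\ge N^\gamma\},\qquad\Omega=\{\|H\|\le2+N^{-2/3+\gamma/3}\}.$$
On $\mathcal D$ we have $\Psi_w\lesssim\Psi_w/s_w\le N^{-\gamma/2}$. We decrease $\gamma$ when needed.

We use [BEKYY, Theorems 2.12 and 2.15, and the rigidity estimate in §2.2]. For deterministic unit vectors $x,y$ and fixed $c>0$, simultaneously for bounded $z=E+i\eta$,
$$G_{xy}-m\,x^*y\prec\sqrt{\frac{|\operatorname{Im}m|}{N\eta}}+\frac1{N\eta}\qquad(\eta\ge N^{-1+c}).$$
If $|E|\ge2+N^{-2/3+c}$, this holds for all $\eta>0$ without the last term. Also, the $j$-th eigenvalue differs from its semicircle quantile by $\prec N^{-2/3}\min(j,N+1-j)^{-1/3}$.

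These results apply after multiplying $H$ by $1+O(1/N)$, so that the variances in each row sum to one. On $\mathcal D$ this changes $m$ by $O(1/(Ns_w))$, which is absorbed below.

**Lemma 5.** The event $\Omega$ has high probability, and on it $\|G\|\le N$ throughout $\mathcal D$. Simultaneously for $w,w'\in\mathcal D$ with $\delta_w\asymp\delta_{w'}$,
$$G_{xy}-m\,x^*y\prec\Psi_w,\qquad\langle G\rangle-m\prec\frac{\Psi_w^2}{s_w},\qquad\big(G(w)G(w')\big)_{xy}-\frac{x^*y}{ww'-1}\prec\frac{\Psi_w}{\delta_ws_w}.\tag{3}$$

*Proof.* Let $d=\operatorname{dist}(z,[-2,2])$. The identity $z-2\cos\varphi=(w-e^{i\varphi})(w-e^{-i\varphi})/w$ gives $d\asymp\delta_ws_w$. Also
$$\delta_w\lesssim s_w,\qquad|z^2-4|\asymp s_w^2,\qquad|\operatorname{Im}m|=|\eta|/(|w|^2-1).$$
So on $\mathcal D$ we have $d\gtrsim N^{-1+\gamma}$ and $|z\pm2|\gtrsim N^{-2/3+2\gamma/3}$. Rigidity gives $\Omega$ with high probability, and on $\Omega$ we have $\|G\|\le2/d$.

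If $|\eta|\ge d/2$, the first bound follows from the first quoted estimate, since $1/(Nd)\lesssim\Psi_w$. Otherwise $|E|-2\ge d/2$ and $d=\min|z\pm2|$, so the estimate outside the spectrum applies. Real $z$ follows by continuity.

By rigidity, the empirical and semicircle distribution functions differ by $\prec1/N$. Integration by parts gives $\langle G\rangle-m\prec1/(Nd)$.

For the third bound, use
$$G(w)G(w')=\frac{G(w)-G(w')}{z'-z},\qquad\frac{m-m'}{z'-z}=\frac1{ww'-1}.$$
If $|z-z'|\ge d/4$, apply the first bound at both points. Otherwise apply it on the disc of radius $d/2$ around $z$, where $d$, $s_w$ and $\delta_w$ change by bounded factors, and use Cauchy's estimate. ∎

## 4. The resolvent field

**Proposition 6.**

(i) $\mathbb E[\|X(w)\|^2\mathbf 1_\Omega]\le C/\delta_w$ on $\mathcal D$.

(ii) For admissible $\delta$, $\sqrt\delta\,X(\omega(1+\delta\zeta))\to\Xi_\kappa(\zeta)$ in law, locally uniformly on $\{\operatorname{Re}\zeta>0\}$.

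(iii) The sequence $(X_1,X_2,\mathbb EX_3)$ is tight. If it converges in law, then $X\to\mathcal X$ in law, locally uniformly on $\{|w|>1\}$.

We first prove an approximate Wick recursion.

**Lemma 7.** Fix $n$. Let $w_0,\dots,w_n\in\mathcal D$ satisfy $\delta_{w_l}\asymp\delta$ and $|\operatorname{Im}z_l|\ge N^{-10}$. Put $y_l=\sqrt\delta\,X(w_l)_{a_lb_l}$ and $\Lambda=1+\sum_l|y_l|$. Then, for some $c>0$,
$$\mathbb E[y_0\cdots y_n]=\sum_{l=1}^n\frac{\delta K_{a_0b_0,a_lb_l}}{w_0w_l-1}\,\mathbb E\prod_{j\ne0,l}y_j+O\big((\sqrt\delta+N^{-c})\|\Lambda\|_{L^{n+1}}^n\big).$$

*Proof.* Put $F=y_1\cdots y_n$ and $w=w_0$. Let $u,v$ be columns $a_0,b_0$ of $U$. Since $wG-I=HG-mG$,
$$y_0=\sqrt\delta\sum_{i,j}\bar u_ix_{ij}G_{jv}-\sqrt{N\delta}\,mG_{uv}.\tag{4}$$
For a centred $x$ in $\mathbb R$ or $\mathbb C=\mathbb R^2$, Taylor expansion of both sides at $0$ gives
$$\mathbb E[xf(x)]=\mathbb E[\mathcal Af(x)]+\mathbb E[\mathcal Bf(x)]+O\Big(\mathbb E\Big[(1+|x|)^4\sup_{0\le t\le1}|\nabla^3f(tx)|\Big]\Big).\tag{5}$$
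Here $\mathcal A=\mathbb E[x\,(x\cdot\nabla)]$ and $\mathcal B=\frac12\mathbb E[x\,(x\cdot\nabla)^2]$ have bounded deterministic coefficients. Apply (5) to $x=x_{ij}$ and $f=G_{jv}F$, conditionally on the other independent entries.

**Step 1: derivative bounds.** Put $\varepsilon=\gamma/20$, $\Psi=(N\delta)^{-1/2}$ and $\psi=N^\varepsilon\Psi$. With high probability, $\max|x_{ij}|\le N^\varepsilon$ and (3) holds with the factor $N^\varepsilon$ for the polynomially many vectors used below. By the resolvent expansion, the first bound in (3) remains $O(\psi)$ when one pair $x_{ij},x_{ji}$ is multiplied by $t\in[0,1]$. We estimate all integrands on this event. Its complement contributes negligibly, because $\|G\|\le N^{10}$.

Let $U_1,\dots,U_r$ be the columns of $U$. From now on write
$$a_i=\sum_q|U_{iq}|,\qquad b_i=a_i+\psi,\qquad g_i=\sum_{l,q}\big(|G(w_l)_{iU_q}|+|G(w_l)_{U_qi}|\big).$$
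Then $g_i\lesssim b_i\lesssim1$. The third bound in (3), with $w'=\bar w$, gives $\sum_jg_j^2\lesssim1/\delta$. Hence
$$\sum_jg_j\lesssim\sqrt{N/\delta},\tag{6}$$
with no factor $N^\varepsilon$.

Let $\partial^q$ denote any real partial derivative of order $q$ in $x_{ij}$. We have $\partial G=N^{-1/2}GJG$, with $J$ bounded and supported on the positions $(i,j),(j,i)$. Therefore
$$|\partial^qG_{jv}|\lesssim N^{-q/2}(b_i+b_j),\qquad|\partial y_l|\lesssim\sqrt\delta\,g_ig_j,\qquad|\partial^qy_l|\lesssim\sqrt\delta\,N^{-(q-1)/2}(b_i^2+b_j^2).$$
With $\alpha=\sqrt\delta\,b_ib_j$ and $\alpha'=\sqrt{\delta/N}(b_i^2+b_j^2)$, it follows that
$$|\partial F|\lesssim\sqrt\delta\,g_ig_j\Lambda^n\lesssim\alpha\Lambda^n,\quad|\partial^2F|\lesssim(\alpha^2+\alpha')\Lambda^n,\quad|\partial^3F|\lesssim(\alpha^3+\alpha\alpha'+N^{-1/2}\alpha')\Lambda^n.$$

Put $\vartheta=\sqrt\delta+N^{4\varepsilon}\Psi\lesssim1$. From $\sum a_i^2\lesssim1$ and $\sum a_i\lesssim\sqrt N$ we obtain
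$$\sum b_i^2\lesssim N^{2\varepsilon}/\delta,\qquad\sqrt\delta\sum a_ib_i^2\lesssim\vartheta,\qquad\delta\sum b_i^3\lesssim\vartheta.$$
By these bounds, (6) and Cauchy–Schwarz, each of the following has sum $O(\vartheta)$ over $i,j$:
$$T_1=\delta^{3/2}a_ib_i^2b_j^3,\qquad T_2=\delta N^{-1/2}a_ib_j^3,\qquad T_3=\delta N^{-1/2}a_ib_ib_j^2,$$
$$T_4=\delta N^{-1}a_ib_i^2,\qquad T_5=\sqrt\delta N^{-1}\psi\,a_i(b_i+b_j),\qquad T_6=\delta N^{-1/2}a_ib_i^2g_j.$$

**Step 2: the $\mathcal A$ terms.** For $i\ne j$,
$$\mathcal AG=N^{-1/2}G\big(e_je_i^T+\mathbf 1_{\beta=1}e_ie_j^T\big)G.$$
Using this formula also for $i=j$ costs at most
$$C\Lambda^n\sqrt\delta\sum_ia_i\big(N^{-1/2}b_i+\sqrt\delta\,b_i^3\big)\lesssim\vartheta\Lambda^n.$$
The terms where $\mathcal A$ acts on $G_{jv}$, together with the last term of (4), give
$$\Big[\sqrt{N\delta}\,(\langle G\rangle-m)G_{uv}+\mathbf 1_{\beta=1}\sqrt{\delta/N}\,(G^2)_{uv}\Big]F.$$
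By (3), the bracket is $O(N^\varepsilon\Psi/s_w)=O(N^{-c})$.

Now let $\mathcal A$ act on $y_l$. Write $G'=G(w_l)$, and let $u',v'$ be the columns defining $y_l$. The sum over $i,j$ is the product of the remaining factors of $F$ with
$$\delta w_l\big[(G'G)_{u'v}G'_{uv'}+\mathbf 1_{\beta=1}G'_{u'u}(G'G)_{v'v}\big]=\frac{\delta K_{a_0b_0,a_lb_l}}{w_0w_l-1}+O(N^{-c}).\tag{7}$$
These are the main terms.

**Step 3: the $\mathcal B$ terms.** When at least one derivative acts on $F$, we have
$$\sqrt\delta\,a_i\big(|G_{jv}||\partial^2F|+|\partial G_{jv}||\partial F|\big)\lesssim(T_1+T_2+T_3+T_6)\Lambda^n.$$
It remains to treat $F\,\mathcal BG_{jv}$. The terms $i=j$ contribute $O(N^{-1/2}\Lambda^n)$. For $i\neq j$, $N\mathcal BG_{jv}$ is a linear combination of
$$G_{jj}G_{ii}G_{jv},\qquad G_{jj}G_{ij}G_{iv},\qquad G_{ji}G_{jj}G_{iv},\qquad G_{ji}^2G_{jv}.$$
It therefore equals $c_{ij}m^2G_{jv}+O(\psi(b_i+b_j))$, with bounded deterministic $c_{ij}$. The error is covered by $T_5$.

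Define a deterministic vector $x$ by $\bar x_j=N^{-1}\sum_{i\ne j}\bar u_ic_{ij}$. Then $\|x\|\lesssim1$, and the remaining sum is $F$ times
$$\sqrt\delta\,m^2G_{xv}=\sqrt\delta\,\big(m^3x^*v+O(\psi)\big)=O(\sqrt\delta).\tag{8}$$

**Step 4: the remainder.** By Leibniz's rule, $\sqrt\delta\,a_i|\partial^3(G_{jv}F)|$ is at most $C\Lambda^n$ times
$$\sqrt\delta\,a_i\Big[b_j\big(\alpha^3+\alpha\alpha'+N^{-1/2}\alpha'\big)+(b_i+b_j)\big(N^{-1/2}(\alpha^2+\alpha')+N^{-1}\alpha+N^{-3/2}\big)\Big].$$
The $\alpha^3$ term is $O(T_1)$. The $\alpha\alpha'$ and $\alpha^2$ terms are $O(T_3)$. The last term is $O(T_5)$. The others are $O(\delta N^{-1}a_i(b_i^3+b_j^3))=O(T_2+T_4)$.

The bounds $T_1,\dots,T_5$ are deterministic, and the estimate holds along the segment $tx_{ij}$. On that segment $\Lambda$ changes by $O(|x_{ij}|)$, since $|\partial y_l|\lesssim1$. By Hölder's inequality the total remainder is $O(\vartheta\|\Lambda\|^n_{L^{n+1}})$. ∎

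*Proof of Proposition 6(i) and (ii).* On $\Omega$, moving $z$ by $2N^{-10}$ changes $X$ by $o(1)$. So we may assume $|\operatorname{Im}z|\ge N^{-10}$.

Since $\overline{X(w)_{ab}}=X(\bar w)_{ba}$, Lemma 7 also covers complex conjugates. For $y=\sqrt{\delta_w}X(w)_{ab}$ it gives
$$\|y\|_{L^{2q}}^{2q}\le C_q(1+\|y\|_{L^{2q}})^{2q-1}.$$
So all moments of $y$ are bounded, which proves (i).

In (ii), let $w=\omega(1+\delta\zeta)$ with $\zeta$ in a compact set. Then $\delta_w\asymp\delta$ and $s_w\asymp\delta+|\operatorname{Im}\omega|$, so $w\in\mathcal D$. The error in Lemma 7 tends to zero, and
$$\frac\delta{w\bar w'-1}\to\frac1{\zeta+\bar\zeta'},\qquad\frac\delta{ww'-1}\to\frac1{\zeta+\zeta'+2i\kappa},$$
the last limit being $0$ if $\kappa=\infty$. By induction, all joint moments converge to those of $\Xi_\kappa$. Part (i), the mean value inequality and Montel's theorem give tightness. ∎

*Proof of Proposition 6(iii).* Fix Hermitian matrices $M_1,\dots,M_q$, real if $\beta=1$, and put $F=\exp(i\sum_l\operatorname{Tr}M_lX_l)$. We claim that for $3\le n\le q$,
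$$\mathbb E[(X_n)_{ab}F]=\Big(\mathbf 1_{n=3}(\mu_N)_{ab}+i\,\mathbb E[\Gamma_{ab}\operatorname{Tr}M_n\Gamma]\Big)\mathbb EF+o(1),\tag{9}$$
where $\mu_N$ is bounded, deterministic, and independent of the $M_l$.

Let $[\,\cdot\,]_n$ denote the coefficient of $w^{-n}$. Take this coefficient in (4), with $\delta=1$, and apply (5) to $\phi_jF$, where $\phi_j=[G_{jv}]_n$. All derivatives are bounded by polynomials in the entries, so the exceptional event is again negligible. Off that event the coefficients are contour integrals over $|w|=2$. Hence the bounds of Step 1 hold, with $g_i$ replaced by $b_i$ and $\Lambda$ by $1$. Since $[m]_n=[m^2]_n=0$, we also have
$$|\phi_j|\lesssim\psi,\qquad|\partial\phi_j|\lesssim N^{-1/2}\psi,\qquad\text{where }\psi=N^{-1/2+\varepsilon}.$$

The diagonal correction in Step 2 is now $O(\sum_ia_i\psi(N^{-1/2}+b_i^2))=o(1)$. Since $(ww'-1)^{-1}=\sum_{l\ge1}(ww')^{-l}$, formula (7) gives the second term of (9). The terms $F\,\mathcal B\phi_j$ give the first term by (8), with $(\mu_N)_{ab}=x^*v$. Their error satisfies $\sum T_5=o(1)$.

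Next consider the remainder, the terms $\partial\phi_j\,\partial F$, and the part of $\phi_j\mathcal BF$ that is quadratic in first derivatives of the $X_l$. Together they are bounded by
$$C\sum_{i,j}a_i\big[\psi\alpha^2+N^{-1/2}\psi(\alpha+\alpha')+N^{-3/2}(b_i+b_j)\big]\lesssim N^{-1/2+4\varepsilon}.$$

Only the sums $F\sum_{i,j}\bar u_i\phi_j\,\mathcal B(X_l)_{cd}$ remain. Let $u',v'$ be columns $c,d$ of $U$. Differentiating twice and using $wG_{jj}=1+O(\psi)$ gives
$$\mathcal B(X_l)_{cd}=N^{-1/2}\Big(c'_{ij}[G_{u'i}G_{iv'}]_l+O\big(b_j(b_i+b_j)\big)\Big),$$
with bounded deterministic $c'_{ij}$. The error contributes $O(N^{-1/2+4\varepsilon})$. By (3) and $[m]_n=0$, we have $\sum_jc'_{ij}\phi_j=O(\sqrt N\psi)$. So the first term contributes $O(\psi\sum_ia_ib_i^2)=o(1)$. This proves (9).

Taking $F=1$ gives $\mathbb EX_3=\mu_N+o(1)$. Now put
$$\chi(t)=\mathbb E\exp\Big(i\operatorname{Tr}(M_1X_1+M_2X_2)+it\sum_{n=3}^q\operatorname{Tr}M_n(X_n-\mathbf 1_{n=3}\mu_N)\Big).$$
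By (9), uniformly for $t\in[0,1]$,
$$\chi'(t)=-t\,\chi(t)\sum_{n=3}^q\mathbb E(\operatorname{Tr}M_n\Gamma)^2+o(1).$$
Thus $X_3-\mu_N,X_4,\dots,X_q$ are asymptotically independent copies of $\Gamma$, independent of $(X_1,X_2)$.

Finally, part (i) and Parseval's identity on $|w|=\varrho>1$ give $\mathbb E[\|X_n\|^2\mathbf 1_\Omega]\le C_\varrho\varrho^{2n}$ for all $n$ and large $N$. This gives tightness of $X_1,X_2$, and controls the tail of the series locally uniformly on $|w|>\varrho$. ∎

## 5. From the field to the eigenvalues

Put $Y=wU^*GU-I=N^{-1/2}X(w)$. Sylvester's identity gives
$$\frac{\det(z-H-A)}{\det(z-H)}=w^{-r}\det(w-B-YB).\tag{10}$$
Define $L_N,R_N$ from $Q_N$ as $L,R$ were defined from $Q$.

**Lemma 8.** Let $w=\theta_N(1+\lambda)$. For $(\lambda,Y)$ in a fixed neighbourhood of $0$, $\det(w-B-YB)$ is a nonvanishing analytic function times $\det\Sigma$, where $\Sigma$ is analytic and
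$$\Sigma=\operatorname{diag}(\lambda^{p_a})-L_NYR_N+O\big(\|Y\|(|\lambda|+\|Y\|)\big).$$

*Proof.* Conjugating by $Q_N$ and dividing by $\theta_N$ gives
$$\bigoplus_a(\lambda-S_{p_a})\oplus(1+\lambda-B_N'/\theta_N)\;-\;\theta_N^{-1}Q_N^{-1}YBQ_N.$$
Move the last row and the first column of each of the $k$ blocks to the front, and call the resulting blocks $M_{11},M_{12},M_{21},M_{22}$. At $(\lambda,Y)=0$, the block $M_{22}$ has a uniformly bounded inverse, and $M_{12}$ and $M_{21}$ vanish. Take $\Sigma=M_{11}-M_{12}M_{22}^{-1}M_{21}$.

For $Y=0$, the identity $(\lambda-S_p)(1,\lambda,\dots,\lambda^{p-1})^T=\lambda^pe_p$ gives $\Sigma=\operatorname{diag}(\lambda^{p_a})$. Since $BR_N=\theta_NR_N$, the part of $M_{11}$ depending on $Y$ is $-L_NYR_N$. The $Y$-derivative of $M_{12}M_{22}^{-1}M_{21}$ is $O(|\lambda|+\|Y\|)$. ∎

We apply the lemma as follows. Let $\Psi=(N\delta)^{-1/2}\to0$. Suppose that $\lambda/\Psi^{1/p}\to\xi$ and $Y/\Psi\to Y_\infty$ locally uniformly, as analytic functions of some coordinate. Divide row $a$ of $\Sigma$ by $\Psi^{\min(p_a/p,1)}$. A row with $p_a<p$ tends to $\xi^{p_a}e_a^T$. Every other row tends to $\mathbf 1_{p_a=p}\xi^{p_a}e_a^T$ minus row $a$ of $LY_\infty R$. Hence
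$$\Psi^{-\sum_a\min(p_a/p,1)}\det\Sigma\to P_p(\xi;LY_\infty R).\tag{11}$$
By Skorokhod's representation and Hurwitz's theorem, the zeros converge in law whenever the limit is almost surely not identically zero.

**Lemma 9.** Let $L'$ ($n\times r$) and $R'$ ($r\times n$) have rank $n$. If $c\ne0$ and $M$ is independent of $\Gamma$, then $\det(M+cL'\Gamma R')\ne0$ almost surely.

*Proof.* Condition on $M$. It suffices to show that the top-degree part $c^n\det(L'\Gamma R')$ is a nonzero polynomial in $\Gamma$. By complexification, it suffices to find a complex symmetric bilinear form that pairs the row space of $L'$ nondegenerately with the column space of $R'$.

Take a basis $(e_i)$ of their intersection. Complete it by $(f_j)$ in the first space and by $(f'_j)$ in the second. All these vectors are linearly independent. Pair $e_i$ with itself and $f_j$ with $f'_j$, and let all other pairings vanish. ∎

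Both $Z$ and $\Xi_\kappa(\zeta)$, for fixed $\zeta$, have the form $c\Gamma$ plus an independent matrix, with $c\ne0$. For $\Xi_\kappa$, project the white noise $d\Gamma_t$ on a real unit vector of $L^2$ that is not orthogonal to the integrand. So Lemma 9 applies to both.

### Proof of Theorem 1

By Proposition 6, $Y/\Psi$ is bounded in probability, uniformly on $|w-\theta_N|\le2c\delta$. Put $\lambda=\delta\xi$ and divide row $a$ of $\Sigma$ by $\delta^{p_a}$. Since $\Psi/\delta^{p_a}=(N\delta^{2p_a+1})^{-1/2}\to0$, the determinant tends to $\xi^{\sum p_a}$. Rouché's theorem gives the count.

Now put $\lambda=\Psi^{1/p}\xi$ for a block size $p$. Since $\Psi^{1/p}=o(\delta)$, Proposition 6 gives $Y/\Psi\to Z$ locally uniformly in $\xi$, with the same $Z$ for every $p$. Apply (11).

By Lemma 9, the minor of $LZR$ indexed by $\{a:p_a\ge p\}$ is almost surely nonzero. So is the minor indexed by $\{a:p_a>p\}$. The determinant in $P_p$ is therefore a polynomial in $\xi^p$ of degree $\#\{a:p_a=p\}$ with nonzero constant term. This gives the polygons. ∎

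### Proof of Theorem 2

**(i)** Here $\Psi^{1/p}=\delta$ and $\lambda/\delta\to\zeta-\tau$. Apply Proposition 6(ii), (11) and Lemma 9.

**(ii)** We first exclude high eigenvalues far from $\omega$. Let $\mathcal V$ be a small disc around $\theta$. Choose it so that the closed concentric disc $2\mathcal V$ avoids $\operatorname{Spec}B'$, and also avoids $\pm1$ if $p=1$. Fix $h>0$ and $T\ge2|\tau|+2$. For large $N$,
$$\mathcal R=\{w\in2\mathcal V:\ \delta_w\ge h\delta/2,\ |w-\omega|\ge T\delta/2\}\subset\mathcal D.$$

On $\Omega$, suppose $w_*\in\mathcal V$ is an eigenvalue with $\delta_{w_*}\ge h\delta$ and $|w_*-\omega|\ge T\delta$. Then
$$\|(w_*-B)^{-1}\|\lesssim|w_*-\theta_N|^{-p}\lesssim|w_*-\omega|^{-p},$$
so (10) forces $\|X(w_*)\|\gtrsim\sqrt N|w_*-\omega|^p$. The mean value inequality on the disc of radius $\delta_{w_*}/2$ around $w_*$ gives
$$\int_{\mathcal R}\frac{\|X(w)\|^2}{N|w-\omega|^{2p}\delta_w^2}\,d^2w\ge c.$$
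By Proposition 6(i), the expectation of the left side on $\Omega$ is at most
$$\frac CN\int_{\mathcal R}\frac{d^2w}{|w-\omega|^{2p}\delta_w^3}\lesssim\frac{(h\delta)^{-2}(T\delta)^{1-2p}}N=h^{-2}T^{1-2p}.$$
So such an eigenvalue exists with probability at most $Ch^{-2}T^{1-2p}+o(1)$.

Let $T\to\infty$ and use (i). It follows that $\Phi$ has finitely many zeros in $\{\operatorname{Re}\zeta>h\}$, and that no eigenvalues above that height escape to infinity. The convergence of the largest values follows once we know that $\Phi$ has infinitely many zeros.

To prove this, let $L',R'$ be the rows of $L$ and columns of $R$ with $p_a=p$. By Lemma 9, choose a value $\Gamma_*$ of $\Gamma$ with $\det(L'\Gamma_*R')\ne0$. After translating $\zeta$ and allowing complex $\tau$, we may assume $\kappa\in\{0,\infty\}$.

The functions $\Xi^{(j)}(\zeta)=2^{-j/2}\Xi_\kappa(2^{-j}\zeta)$ form a stationary Gaussian sequence. Its covariances tend to zero with the lag, so it is ergodic. The function
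$$\Gamma_*\frac{\zeta-1}{(\zeta+1)^2}=\Gamma_*\int_0^\infty e^{-\zeta t}(1-2t)e^{-t}dt$$
lies in the Cameron–Martin space of $\Xi_\kappa$, and hence in the support of its law. So almost surely, for infinitely many $j$, $\Xi^{(j)}$ is within any prescribed distance of this function on $|\zeta-1|\le1/4$. For large such $j$, Rouché's theorem gives a zero of
$$\det\big(2^{-j/2}(2^{-j}\zeta-\tau)^p-L'\Xi^{(j)}(\zeta)R'\big)$$
in that disc. These give infinitely many zeros of $\Phi$.

Finally, return to the original coordinates and let $\tau>0$. The support also contains $t\Gamma_*/(\zeta+1+i\kappa)$ for every real $t$, where $i\kappa$ is omitted if $\kappa=\infty$. Take $t$ large. With positive probability, $\det((\zeta-\tau)^p-L'\Xi_\kappa R')$ then has no zero in $|\zeta-\tau|\le\tau/2$. On that event $\Phi$ has only $\sum_{p_a<p}p_a$ zeros there. By (i), the count of Theorem 1 fails with probability bounded away from zero.

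**(iii)** The zeros are those of $\det(L'\Xi_\infty R')$, where $L',R'$ now correspond to $p_a>p$. For $\beta=2$, the entries of $\Xi_\infty$ are independent copies of the function $f$ of the Corollary. By unitary invariance, the determinant is distributed as a nonzero constant times the determinant of an $n\times n$ matrix of such copies.

Comparing covariances shows that $f(\zeta)$ has the law of $\frac{\sqrt2}{\zeta+1}\sum_{j\ge0}\xi_ju^j$, with i.i.d. standard complex Gaussians $\xi_j$. Krishnapur's theorem [K], due to Peres and Virág [PV] for $n=1$, now applies. It states that for i.i.d. $n\times n$ complex Ginibre matrices $G_j$, the zeros of $\det\sum_ju^jG_j$ form the determinantal process in (iii). ∎

### Proof of the Corollary

Apply Theorem 2 with $r=p=1$ and $\omega=i$. Then $z=2i\delta\zeta+O(\delta^2)$ for bounded $\zeta$, and always $\operatorname{Im}z\le2\delta_w$. A bounded $z$ with $\operatorname{Im}z\ge hN^{-1/3}$ has $w\in\mathcal D$. By (3) and (10), with high probability it can be an eigenvalue only if $w=i+o(1)$. So part (ii) covers the largest imaginary parts of the whole spectrum. ∎

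### Proof of Theorem 3

Formula (10) and Lemma 8 hold with $w=1/g(z)$ and $G=(z-H)^{-1}$. We have $\Psi^{1/p}=\delta^\nu$ and $\lambda/\delta^\nu\to a(i\zeta)^\nu-\tau$. By (11), Lemma 9 and the hypothesis on $\langle G\rangle$, it suffices to prove
$$\sqrt{N\delta}\,U^*(G-\langle G\rangle)U\to\sqrt{2\pi\rho}\,\Xi_\infty.$$
Realize $V^*U$ as $W(W^*W)^{-1/2}$, where $W$ is a standard real or complex Gaussian $N\times r$ matrix with rows $W_j$. The left side equals
$$(W^*W/N)^{-1/2}\Big[\sum_jc_j(\zeta)(W_j^*W_j-I)\Big](W^*W/N)^{-1/2},\qquad c_j=\sqrt{\frac\delta N}\Big(\frac1{z-D_{jj}}-\langle G\rangle\Big).$$
The outer factors tend to $I$. The matrices $W_j^*W_j-I$ are i.i.d. and centred, with covariance $K$. Also $\max_j|c_j|\lesssim(N\delta)^{-1/2}\to0$.

Since $\langle G\rangle\to g(E)$ locally uniformly in $\zeta$, the resolvent identity and Cauchy's estimate give
$$\sum_jc_j(\zeta)\overline{c_j(\zeta')}\to\frac{2\pi\rho}{\zeta+\bar\zeta'},\qquad\sum_jc_j(\zeta)c_j(\zeta')\to0,$$
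locally uniformly and in probability. Conditionally on $D$, Lyapunov's theorem gives the finite-dimensional limits, and the second moments give tightness. ∎

## 6. Proof of Theorem 4

The local law cannot follow a single trajectory down to the real axis. We instead trap the trajectory between two neighbouring curves, whose lengths we bound on average.

Assume $\varepsilon$ is small, and put $\Delta=N^{-1/3+\varepsilon}$ and $h(z)=1/G_{vv}$. The function $h$ is rational, preserves the upper and lower half-planes, and is real or infinite on $\mathbb R$. At infinity, $h(z)=z-b+O(1/z)$ with $b=v^*Hv\in\mathbb R$. A non-real $z$ is an eigenvalue of $H+\theta vv^*$ exactly when $h(z)=\theta$.

By Lemma 5, with high probability $\|H\|\le3$ and
$$|h(z)-w|\le\tfrac14(\Delta^3/\delta_w)^{1/2}\quad\text{whenever }\delta_w\ge\Delta^3,\ |w|\le20,\ s_w\ge1.\tag{12}$$
The rest of the proof is deterministic.

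Exclude the finitely many real $c$ that are real parts of critical values of $h$. On each remaining vertical strip, let $\varphi(c+it)$ be the inverse branch of $h$ that tends to infinity as $t\to+\infty$. On the union of these strips $\varphi$ is holomorphic, and it is injective because $h\circ\varphi=\mathrm{id}$. Write $\lambda_c(t)=\varphi(c+it)$, and let $|c|\le2\Delta$.

**Step 1: $|\lambda_c(1+\Delta)|\le C\Delta$.** The matrix $(c+it)vv^*$ is normal, so $\lambda_c(t)$ is within distance $3$ of $\{0,c+it\}$. By continuity it is within distance $3$ of $c+it$ for all $t\ge10$.

Let $w(t)$ be the $w$-coordinate of $\lambda_c(t)$. By (12), $|w(t)-c-it|<\Delta/2$ at $t=10$. This inequality persists down to $t=1+\Delta$. Indeed, at a first time of equality we would have $\delta_w\ge\Delta/2$, and (12) would give the smaller bound $\sqrt2\Delta/4$. Hence $w(1+\Delta)=i+O(\Delta)$, which proves the claim.

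**Step 2: a height bound.** Fix a large constant $M$, and let $\mathcal S=\{|\operatorname{Re}z|\le M\Delta\}$. The constants $C$ below do not depend on $M$.

Suppose $z=\lambda_c(t)\in\mathcal S$ with $0<t\le1+\Delta$. Then $0<\operatorname{Im}z\le t$, so $|w|\le20$ and $s_w\ge1$. Either $\delta_w<\Delta^3$, or (12) gives
$$\delta_w+1-t-2\Delta\le|w|-|h(z)|\le(\Delta^3/\delta_w)^{1/2}.$$
In both cases $\delta_w\le4\Delta$. If $1-t\ge4\Delta$, we also get $\delta_w\le4\Delta^3/(1-t)^2$. Since $\operatorname{Im}z\le2\delta_w$,
$$\operatorname{Im}z\le\frac{C\Delta^3}{(1+2\Delta-t)^2}.\tag{13}$$

**Step 3: length and area.** For $j\ge0$, let $E_j$ be the set of $c+it$ such that
$$c\in[\Delta,2\Delta],\qquad t>0,\qquad2^j\Delta\le1+2\Delta-t<2^{j+1}\Delta,\qquad\varphi(c+it)\in\mathcal S.$$
Its area is at most $2^j\Delta^2$. By injectivity and (13),
$$\int_{E_j}|\varphi'|^2=\operatorname{area}\varphi(E_j)\le CM\,4^{-j}\Delta^2.$$
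Cauchy–Schwarz gives $\int_{E_j}|\varphi'|\le C\sqrt M\,2^{-j/2}\Delta^2$. Summing over $j$,
$$\int_\Delta^{2\Delta}\operatorname{length}\big(\lambda_c((0,1+\Delta])\cap\mathcal S\big)\,dc\le C\sqrt M\,\Delta^2.$$
So for some $c_+\in[\Delta,2\Delta]$ this length is at most $C\sqrt M\Delta$.

Choose $M>C+C\sqrt M$. By Step 1, the curve $\lambda_{c_+}$ cannot reach the boundary of $\mathcal S$ as $t$ decreases from $1+\Delta$ to $0$. Hence $|\lambda_{c_+}(0)|\le M\Delta$. In the same way, $|\lambda_{c_-}(0)|\le M\Delta$ for some $c_-\in[-2\Delta,-\Delta]$.

**Step 4: trapping.** Let $\lambda(t)$ be a path as in the theorem. For large $t$ it is within distance $3$ of $it$, so it is non-real and $h(\lambda(t))=it$. It cannot reach $\mathbb R$ at a positive time, because $h$ is real or infinite there. Thus $h(\lambda(t))=it$ for all $t\ge0$.

The curves $\lambda_{c_-},\lambda,\lambda_{c_+}$ are simple arcs from $\mathbb R$ to infinity through the upper half-plane. They are disjoint, because $\operatorname{Re}h$ takes a different constant value on each. They are asymptotic to the lines $\operatorname{Re}z=b+c_-$, $b$ and $b+c_+$ respectively. By the Jordan curve theorem, their starting points occur in the same order.

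Hence $|\lambda(0)|\le M\Delta$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎
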